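# On Simultaneous Kummer Congruences, Factorial Growth and Dirichlet L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest growth rate of a non-trivial integer sequence that satisfies Kummer's congruences at all primes and all indices is determined. If $\limsup(|a_n|/n!)^{1/n}<1$, then $a_n=\alpha+\beta(-1)^n$, whereas there is a continuum of such sequences for which this limit equals 1. The sharp constant is found more generally for the congruences attached to any sieve that removes residue classes at infinitely many primes. Below it only finite power sums occur, and at it the exponential generating function has a natural boundary. The congruences with Euler factors are shown to characterize the values of Dirichlet $L$-functions at the negative integers, without assuming a Dirichlet series or a functional equation.

*MSC:* Primary 11B68, 11B50. Secondary 11M06, 11S40, 30B40.

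## 1. Introduction

This paper studies integer sequences $(a_n)_{n\ge0}$ that satisfy

$$\sum_{j=0}^r(-1)^{r-j}\binom rj a_{n+j(p-1)}\equiv0\pmod{p^r}\tag{1.1}$$

for every prime $p$ and every $r\ge 0$. Kummer [10] discovered these congruences, in the range $n\ge r$, for the coefficients of certain functions of $e^t$ and applied them to the Bernoulli numbers. Their theory was developed by Carlitz [7] and Snyder [17], among others. The congruences in the full range $n\ge0$ express $p$-adic interpolation in $n$, and they define the $p$-regular functions of Sun [18].

Imposing (1.1) at all primes at once connects two lines of research. The first comes from topology. Ando, Hopkins and Rezk [2] described the multiplicative orientations of real $K$-theory by sequences that share the $p$-adic properties of the Bernoulli numbers for all $p$, and Naumann and Sprang [11] proved that there are uncountably many such sequences. The second concerns the growth that congruences force on a sequence. Hall [9] and Ruzsa [15] considered $a_{n+m}\equiv a_n\pmod m$. In that case uncountably many solutions appear at the growth rate $e^n$, and Ruzsa conjectured that all solutions of smaller exponential growth are polynomials; see also [12] and [20].

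The same question arises for (1.1): how slowly can a non-trivial simultaneous solution grow? We have not found it stated in print as a conjecture, and we know of no earlier lower bound for it. We give three results.

First, we answer the question with the best constant. If (1.1) holds for all $p$ and all $n,r\ge0$, and

$$\limsup_{n\to\infty}\,(|a_n|/n!)^{1/n}<1,$$

then $a_n=\alpha+\beta(-1)^n$ with $\alpha,\beta\in\mathbb Z$. There is a continuum of solutions for which the limit equals 1.

Second, we show that this is one case of a general dichotomy. To any choice of $\omega_p\ge1$ residue classes modulo each prime $p$ we attach a system of congruences and the constant

$$\rho=\prod_p p^{\frac1{p-1}-\frac1{\omega_p}}.$$

Suppose that $\omega_p<p$ for infinitely many $p$. A solution whose exponential generating function is meromorphic in a domain of conformal radius greater than $\rho$ is then a finite sum $\sum c_m m^n$, taken over integers $m$ that lie in the chosen classes for all $p$. The constant $\rho$ is sharp whenever it is positive.

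Third, we treat the congruences with Euler factors, as they occur for $p$-adic $L$-functions. We obtain an arithmetic counterpart of Hamburger's converse theorem. Apart from two degenerate cases, a solution whose generating function is meromorphic in a disc of radius greater than $2.128\ldots$ consists of values of a Dirichlet $L$-function, up to a constant factor. In particular, a growth condition removes the non-uniqueness found in [11]. We do not know whether the constant in this third result is optimal.

Section 2 sets up the congruences and states three auxiliary theorems. Section 3 contains the dichotomy, and Section 4 the converse theorem. The auxiliary theorems are proved in Section 5. Section 6 summarizes the results and lists what remains open.

## 2. A Review of Kummer's Congruences

We identify a sequence with its exponential generating function, and we write

$$E(t)=\sum_{n\ge0}a_n\frac{t^n}{n!},\qquad D=\frac d{dt},\qquad \Big\langle E,\sum_n b_nx^n\Big\rangle=\sum_n b_na_n .$$

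Thus $\langle E,Q\rangle=(Q(D)E)(0)$ for a polynomial $Q$, and

$$\langle DE,Q\rangle=\langle E,xQ\rangle,\qquad \langle e^{mt}E,Q\rangle=\langle E,Q(x+m)\rangle .\tag{2.1}$$

When we say that $E$ is meromorphic in a domain containing 0, we mean that the series converges near 0 and continues meromorphically to that domain.

**Definition 2.1.** A *sieve* $\Omega$ is a choice of a non-empty set $\Omega_p\subset\{0,\dots,p-1\}$ for each prime $p$. Put

$$\omega_p=|\Omega_p|,\qquad \Pi_p(x)=\prod_{c\in\Omega_p}(x-c),\qquad \mathfrak n_p=(p,\Pi_p)\subset\mathbb Z[x].$$

The group $\mathcal K(\Omega)$ consists of all $E$ with $a_n\in\mathbb Z$ such that

$$\langle E,x^n\Pi_p^r\rangle\equiv0\pmod{p^r}\quad\text{for all } p \text{ and all } n,r\ge0.\tag{2.2}$$

The *sifted set* is $Z(\Omega)=\{m\in\mathbb Z:\ m\bmod p\in\Omega_p\text{ for all }p\}$.

The ideal $\mathfrak n_p^r$ is spanned by the polynomials $p^{r-i}x^n\Pi_p^i$ with $0\le i\le r$. Hence (2.2) is equivalent to

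$$\langle E,\mathfrak n_p^r\rangle\subset p^r\mathbb Z\quad\text{for all }p\text{ and }r.\tag{2.3}$$

In particular, $e^{mt}\in\mathcal K(\Omega)$ for $m\in Z(\Omega)$, and enlarging the sets $\Omega_p$ enlarges $\mathcal K(\Omega)$. There are two main examples.

- The *full sieve* $\Omega^0$ keeps every class. Its ideals are $\mathfrak m_p=(p,x^p-x)$, and (2.3) is (1.1) in Kummer's range $n\ge r$.
- The *unit sieve* $\Omega^\times$ removes the class 0 at every prime. Its ideals are $(p,x^{p-1}-1)$, and (2.3) is (1.1) for all $n\ge0$. Here $Z(\Omega^\times)=\{1,-1\}$.

Define

$$\kappa=\prod_pp^{\frac1{p(p-1)}}=2.128\ldots,\qquad \rho(\Omega)=\kappa\,\exp\Big(-\sum_p\Big(\frac1{\omega_p}-\frac1p\Big)\log p\Big)\in[0,\kappa].\tag{2.4}$$

This is the constant $\rho$ of Section 1. We have $\rho(\Omega^0)=\kappa$ and $\rho(\Omega^\times)=1$. If $\rho(\Omega)>0$, then $\omega_p\to\infty$, and we can define the integer

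$$M_n(\Omega)=\prod_pp^{\lfloor n/\omega_p\rfloor}.$$

**Lemma 2.2 (Triangular form).** *Let $Q_{p,n}$ be the monic polynomial $x^{n-\omega_p\lfloor n/\omega_p\rfloor}\,\Pi_p^{\lfloor n/\omega_p\rfloor}$ of degree $n$. For an integer sequence, the congruences (2.2) at $p$ are equivalent to*

$$\langle E,Q_{p,n}\rangle\equiv0\pmod{p^{\lfloor n/\omega_p\rfloor}},\qquad n\ge0.\tag{2.5}$$

*In particular, if $\rho(\Omega)>0$, $E\in\mathcal K(\Omega)$ and $a_0=\dots=a_{n-1}=0$, then $M_n(\Omega)$ divides $a_n$.*

*Proof.* The congruences (2.5) are among those in (2.2). Conversely, the $Q_{p,n}$ with $n\ge r\omega_p$ are monic multiples of $\Pi_p^r$, one in each possible degree. They therefore form a $\mathbb Z$-basis of $\Pi_p^r\mathbb Z[x]$, and (2.5) implies (2.2). Under the last hypothesis, $\langle E,Q_{p,n}\rangle=a_n$ for every $p$. ∎

The next three theorems are proved in Section 5.

**Theorem 2.3 (Stirling formula).** *If $\rho(\Omega)>0$, then $(M_n(\Omega)/n!)^{1/n}\to1/\rho(\Omega)$.*

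For the second theorem, fix a prime $p$. Let $A$ be the ring of integers of a finite extension of $\mathbb Q_p$ that contains the $p$-th roots of unity. Let $\mathcal K_p$ be the $A$-module of all $E$ with $a_n\in A$ and $\langle E,\mathfrak m_p^r\rangle\subset p^rA$ for every $r$. The ideal $\mathfrak m_p$ is invariant under $x\mapsto x\pm1$, so by (2.1) the module $\mathcal K_p$ is stable under $D$ and $e^{\pm t}$.

**Theorem 2.4 (Twists).** *For each $\xi\in A$ with $\xi^p=1$ there is an $A$-linear map $E\mapsto E_\xi$ from $\mathcal K_p$ to formal power series over $A[1/p]$ such that*

$$E_1=E,\qquad 1_\xi=1,\qquad (DE)_\xi=DE_\xi,\qquad (e^{mt}E)_\xi=\xi^me^{mt}E_\xi\quad(m\in\mathbb Z).\tag{2.6}$$

*Put $E^{[c]}=\frac1p\sum_\xi\xi^{-c}E_\xi$, so that $E=\sum_{c=0}^{p-1}E^{[c]}$. If $\langle E,\mathfrak n_p^r\rangle\subset p^rA$ for all $r$, then*

$$E^{[c]}=0\quad\text{for every }c\notin\Omega_p.\tag{2.7}$$

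**Remark.** When the $a_n$ are the moments of a measure on $\mathbb Z_p$, this is the standard twist of the measure by $\xi^x$, and $E^{[c]}$ corresponds to its restriction to $c+p\mathbb Z_p$. See [19], Chapter 12.

**Theorem 2.5 (Rationality).** *If $E\in\mathcal K(\Omega^0)$ is meromorphic in a disc $|t|<R$ with $R>\kappa$, then $E(t)=F(e^t)$ for some $F\in\mathbb Q(q)$.*

**Remark.** The proof follows the method of Pólya and Bertrandias, see [1], Chapter 5, with a contribution from every prime. Criteria that allow infinitely many places are given by André in [3], Chapter VIII.

We also use two classical results.

*Siegel's lemma* ([5], Lemma 2.9.1). Consider $N$ homogeneous linear equations in $N'>N$ unknowns, with integer coefficients of absolute value at most $B$, where $B\ge1$. They have a non-zero integer solution whose entries are at most $(N'B)^{N/(N'-N)}$ in absolute value.

*Pólya's inequality* ([13]; [8], Chapter VII). Let $X\subset\mathbb C$ be a compact set with connected complement, and suppose that $\sum_{n\geq 0} c_nw^{-n-1}$ continues holomorphically to that complement. Then

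$$\limsup_{n\to\infty}\,|\det(c_{i+j})_{0\le i,j\le n}|^{1/n^2}\le\operatorname{cap}X,$$

where $\operatorname{cap}$ denotes logarithmic capacity.

## 3. New Results on Simultaneous Kummer Congruences

In Theorem 3.1 we construct solutions at the critical growth rate. In Theorem 3.2 we show that every solution of smaller growth satisfies a linear differential equation. In Theorem 3.3 we show that one large prime with a missing residue class then rules out all singularities. The main result, Theorem 3.4, follows from these facts.

**Theorem 3.1 (Existence).** *If $\rho(\Omega)>0$, there is a continuum of $E\in\mathcal K(\Omega)$ such that $(|a_n|/n!)^{1/n}\to1/\rho(\Omega)$.*

*Proof.* Suppose that $a_0,\dots,a_{n-1}$ have been chosen. By the Chinese remainder theorem, the congruences (2.5) of index $n$, taken over all $p$, say precisely that $a_n$ lies in one residue class modulo $M_n=M_n(\Omega)$. This class has two members in $[M_n,3M_n)$, and we choose either of them. The result follows from Lemma 2.2 and Theorem 2.3. ∎

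**Remark.** Inductive constructions of this type appear in [9] and [11].

Let $U$ be a simply connected domain containing 0. Its *conformal radius* is the radius, possibly infinite, of the disc centred at 0 that is mapped conformally onto $U$ by a function $\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$.

**Theorem 3.2 (Differential equation).** *Let $\Omega$ be any sieve. Suppose that $E\in\mathcal K(\Omega)$ is meromorphic in a simply connected domain $U\ni0$ of conformal radius greater than $\rho(\Omega)$. Then there are $P_0,\dots,P_d\in\mathbb Z[q]$ with $P_d\ne0$ such that*

$$\sum_{i=0}^dP_i(e^t)\,D^iE=0.\tag{3.1}$$

*Proof.* Let $\varphi$ be as above. Choose $R$ strictly between $\rho(\Omega)$ and the conformal radius, so that $E$ has no pole on the curve $\Gamma=\varphi(\{|z|=R\})$. Let $h$ be a polynomial with $h(0)=1$ such that $hE$ is holomorphic on $\Delta=\varphi(\{|z|\le R\})$. Then $h^{i+1}D^iE$ is holomorphic on $\Delta$ for every $i$. By Cauchy's estimates there is a constant $C\ge1$ such that

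$$|a_n|\le C^{n+1}n!,\qquad \max_\Gamma|D^iE|\le C^{i+1}i!.\tag{3.2}$$

We first weaken the congruences, so that they become invariant under multiplication by an exponential. Let $\Omega'$ agree with $\Omega$ at the primes $p\le y$ and with $\Omega^0$ at the primes $p>y$. By (2.4), $\rho(\Omega')$ is positive and decreases to $\rho(\Omega)$ as $y\to\infty$. Fix $y$ and $R_1$ with

$$\rho(\Omega')<R_1<R,$$

and let $m=\prod_{p\le y}p$. The substitution $x\mapsto x+m$ preserves each ideal of the sieve $\Omega'$. For $p\le y$ this holds because $p\mid m$, and for $p>y$ the ideal is $\mathfrak m_p$. By (2.1) and (2.3),

$$E_{ij}=e^{jmt}D^iE\in\mathcal K(\Omega')\qquad\text{for all }i,j\ge0.$$

Now let $k$ be a large integer, and put $N=k^3$ and $I=k^2$. The implied constants below do not depend on $k$. For $0\le i,j<I$ and $0\le n<N$, (2.1) and (3.2) give

$$|\langle E_{ij},x^n\rangle|=|\langle E,x^i(x+jm)^n\rangle|\le(1+Im)^NC^{N+I}(N+I)!=e^{O(k^3\log k)}.$$

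We apply Siegel's lemma to $k^3$ equations in $k^4$ unknowns, for which the exponent is $1/(k-1)$. It gives integers $c_{ij}$, not all zero, with $|c_{ij}|\le e^{O(k^2\log k)}$, such that

$$G=\sum_{0\le i,j<I}c_{ij}E_{ij}\in\mathcal K(\Omega')$$

vanishes to order at least $N$ at 0. The function $h^IG$ is holomorphic on $\Delta$, and by (3.2)

$$\max_\Gamma|h^IG|\le e^{O(k^2\log k)}.\tag{3.3}$$

Suppose that $G\ne0$, and write $G=g\,t^n/n!+O(t^{n+1})$ with $g\ne0$ and $n\ge N$. By Lemma 2.2, $|g|\ge M_n(\Omega')$. By Theorem 2.3, if $k$ is large enough, then

$$|g|/n!\ge R_1^{-n}.$$

On the other hand, $(h^IG)(\varphi(z))=g\,z^n/n!+O(z^{n+1})$ is holomorphic on $|z|\le R$. Cauchy's inequality and (3.3) give

$$|g|/n!\le e^{O(k^2\log k)}R^{-n}.$$

Hence $(R/R_1)^{k^3}\le(R/R_1)^n\le e^{O(k^2\log k)}$, which is false for large $k$. Therefore $G=0$, and this is an equation of the form (3.1). ∎

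**Remark.** The passage from congruences and growth to a differential equation by Siegel's lemma was used by Perelli and Zannier [12] for Ruzsa's problem. A general theory of such bounds is developed by Calegari, Dimitrov and Tang in [6]. In our setting $\mathcal K(\Omega)$ need not be stable under any non-trivial exponential, which is the reason for passing to $\Omega'$. The primes that were given up in that step are used in the next theorem.

**Theorem 3.3 (Absence of singularities).** *Suppose that $\omega_p<p$ for infinitely many $p$. If $E\in\mathcal K(\Omega)$ converges near 0 and satisfies an equation (3.1), then $E$ is entire.*

*Proof.* If $d=0$, then $E=0$, so let $d\ge1$. Let $\Sigma$ be the set of non-zero complex roots of $P_d$. The set

$$\Sigma^*=\Sigma\cup\{\alpha/\beta:\alpha,\beta\in\Sigma\}$$

is finite. We can therefore choose a prime $p$ with $\omega_p<p$ such that $\Sigma^*$ contains no primitive $p$-th root of unity. Let $c\notin\Omega_p$. Applying (2.6) to (3.1), and using (2.7), we obtain

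$$\sum_{i=0}^dP_i(\xi e^t)\,D^iE_\xi=0,\qquad E=-\sum_{\xi\ne1}\xi^{-c}E_\xi.\tag{3.4}$$

These are identities of formal power series over the field generated by the $\xi$ and the coefficients of the $E_\xi$. That field is countable and has characteristic zero, so we may embed it in $\mathbb C$. The embedding leaves $E$ and the $P_i$ unchanged, because their coefficients are rational.

The singular points of the equation for $E_\xi$ lie in the discrete set

$$S_\xi=\{t\in\mathbb C:\xi e^t\in\Sigma\}.$$

Let $S'=\bigcup_{\xi\ne1}S_\xi$. By the choice of $p$,

$$0\notin S',\qquad S_1\cap S'=\emptyset .$$

A formal solution of a linear differential equation at an ordinary point converges. Hence each $E_\xi$ with $\xi\ne1$ converges near 0 and continues analytically along every path that avoids $S'$.

Suppose that the disc of convergence $B$ of $E$ has finite radius. Let $t_0\in\partial B$ be a point across which $E$ does not continue holomorphically. By (3.1) we have $t_0\in S_1$, and so $t_0\notin S'$. Take a disc $B_0$ centred at $t_0$ that is disjoint from $S'$, and a path in $B\setminus S'$ from 0 to a point of $B\cap B_0$. Continue the $E_\xi$ with $\xi\ne1$ along this path, and then to all of $B_0$. The second identity in (3.4) persists along the path, so it holds on the connected set $B\cap B_0$. Its right-hand side extends $E$ holomorphically to $B_0$, which is a contradiction. ∎

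**Remark.** Playing the singularities of a differential equation against a second functional relation is familiar from the theory of Mahler functions; see Bézivin [4]. Here the second relation comes from the $p$-adic twists.

**Theorem 3.4 (Rigidity).** *Suppose that $\omega_p<p$ for infinitely many $p$. Let $E\in\mathcal K(\Omega)$ be meromorphic in a simply connected domain $U\ni0$ of conformal radius greater than $\rho(\Omega)$. Then, with the convention $0^0=1$,*

$$a_n=\sum_{m\in Z(\Omega)}c_m\,m^n\qquad(n\ge0),\tag{3.5}$$

*where the $c_m$ are rational and only finitely many of them are non-zero.*

*Proof.* By Theorems 3.2 and 3.3, $E$ is entire. Since $\mathcal K(\Omega)\subset\mathcal K(\Omega^0)$, Theorem 2.5 gives $E(t)=F(e^t)$ with $F\in\mathbb Q(q)$. As $E$ is entire, $F$ has no pole in $\mathbb C^\times$. Thus $F=\sum_m c_mq^m$ is a Laurent polynomial.

After multiplying $E$ by an integer, we may assume that all $c_m\in\mathbb Z$. For any prime $p$ and any $c\notin\Omega_p$, (2.6) and (2.7) give

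$$0=E^{[c]}=\sum_{m\equiv c\ (\mathrm{mod}\ p)}c_me^{mt}.$$

Hence $c_m=0$ unless $m\in Z(\Omega)$. ∎

**Corollary 3.5 (Factorial threshold).** *Let $(a_n)_{n\ge0}$ be an integer sequence that satisfies (1.1) for all primes $p$ and all $n,r\ge0$. If*

$$\limsup_{n\to\infty}\,(|a_n|/n!)^{1/n}<1,$$

*then $a_n=\alpha+\beta(-1)^n$ with $\alpha,\beta\in\mathbb Z$. There is a continuum of integer sequences that satisfy the same congruences and have $(|a_n|/n!)^{1/n}\to1$.*

*Proof.* Apply Theorem 3.4 to $\Omega^\times$, taking for $U$ the disc of convergence. This gives the stated form with rational $\alpha$ and $\beta$. The case $p=2$, $r=1$, $n=0$ of (1.1) says that $a_1-a_0=-2\beta$ is even. Hence $\beta\in\mathbb Z$ and $\alpha=a_0-\beta\in\mathbb Z$. The last statement is Theorem 3.1. ∎

**Corollary 3.6 (Natural boundary).** *Suppose that $\omega_p<p$ for infinitely many $p$ and that $\rho(\Omega)>0$. If $E\in\mathcal K(\Omega)$ has radius of convergence exactly $\rho(\Omega)$, then $E$ does not continue meromorphically across any arc of its circle of convergence.*

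*Proof.* Otherwise $E$ is meromorphic in the union of its disc of convergence and a small disc centred on the boundary. This union is simply connected, and its conformal radius exceeds $\rho(\Omega)$ by the Schwarz lemma. By Theorem 3.4, $E$ is then entire, which is a contradiction. ∎

**Remark.** The hypothesis on $\Omega$ in Theorem 3.4 is necessary. Suppose that $\omega_p<p$ for only finitely many primes. Let $m$ be their product, and choose $b\in Z(\Omega)$ by the Chinese remainder theorem. Then

$$\frac{e^{bt}}{2-e^{mt}}=\sum_{k\ge0}e^{bt}(e^{mt}-1)^k$$

belongs to $\mathcal K(\Omega)$, because each term does and the series converges $t$-adically. This function is meromorphic in the plane and is not entire.

## 4. Euler Factors, Dirichlet L-functions, and Riemann Zeta

The values of a Dirichlet $L$-function become $p$-adically regular after the Euler factor at $p$ is removed. For example, let $\chi$ be a primitive character whose conductor has at least two prime factors. Then the $L(-n,\chi)$ are algebraic integers, and the numbers $(1-\chi(p)p^n)L(-n,\chi)$ are the moments of an integral measure on $\mathbb Z_p^\times$; see [19]. Such moments satisfy (1.1) for all $n\ge0$, because $(x^{p-1}-1)^r\in p^r\mathbb Z_p$ for $x\in\mathbb Z_p^\times$. We now prove a converse in which the Euler factors are not specified in advance.

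**Theorem 4.1 (Converse theorem).** *Let $K\subset\mathbb C$ be a number field with ring of integers $\mathcal O$. Let $a_n\in\mathcal O$, $n\ge0$, be not all zero, and let $\lambda_p\in\mathcal O$ for each prime $p$. Assume the following.*

1. *For each $p$, the sequence $(1-\lambda_pp^n)a_n$ satisfies (1.1) modulo $p^r\mathcal O$ for all $n,r\ge0$.*
2. *For each embedding $\sigma:K\to\mathbb C$, the series $\sum\sigma(a_n)t^n/n!$ is meromorphic in a disc $|t|<R$ with $R>\kappa$.*

*Then one of the following holds, with $\alpha,\beta\in K$.*

- *(a) $a_n=\alpha+\beta(-1)^n$, and $\lambda_p=0$ for all $p$.*
- *(b) $a_n=0$ for $n\ge1$, and $\lambda_p=1$ for all $p$.*
- *(c) $a_n=\alpha L(-n-j,\chi)$ and $\lambda_p=\chi(p)p^j$, for an integer $j\ge0$ and a non-principal Dirichlet character $\chi$.*

*Proof.* For each $p$ write

$$E(t)=V_p(t)+\lambda_pE(pt).$$

By assumption 1, $V_p$ satisfies (2.3) at $p$, over $\mathcal O$, with $\Omega_p=\{1,\dots,p-1\}$. The series $E(pt)$ satisfies it with $\Omega_p=\{0\}$. Indeed, $\langle E(pt),Q\rangle=\langle E,Q(px)\rangle$, and $Q(px)\in p^r\mathbb Z[x]$ for $Q\in(p,x)^r$. Both ideals contain $\mathfrak m_p$, so $\langle E,\mathfrak m_p^r\rangle\subset p^r\mathcal O$ for all $p$ and $r$.

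The coordinates of $E$ in an integral basis of $\mathcal O$ therefore belong to $\mathcal K(\Omega^0)$. They are linear combinations of the series in assumption 2, so Theorem 2.5 applies to each of them. Hence $E(t)=F(e^t)$ with $F\in K(q)$, and $F$ is regular at $q=1$.

Fix $p$, and embed $\mathcal O$ in a ring $A$ as in Theorem 2.4. By (2.7), $V_p^{[0]}=0$, while the only non-zero component of $E(pt)$ has index 0. Thus

$$E^{[0]}=\lambda_pE(pt).$$

Write $F=P/Q$ with $P,Q\in\mathcal O[q]$. Twisting the identity $Q(e^t)E=P(e^t)$ by means of (2.6) gives $E_\xi=F(\xi e^t)$. Consequently

$$\frac1p\sum_{\xi^p=1}F(\xi q)=\lambda_pF(q^p).\tag{4.1}$$

Let $F=\sum_{m\ge m_0}c_mq^m$ be the Laurent expansion of $F$ at $q=0$. Then (4.1) is equivalent to

$$c_{pm}=\lambda_pc_m\qquad\text{for all }m\in\mathbb Z.\tag{4.2}$$

These are relations in $K$, so (4.1) also holds over $\mathbb C$. Let $\lambda$ be the completely multiplicative function with $\lambda(p)=\lambda_p$. By (4.2), $c_{\pm m}=c_{\pm1}\lambda(m)$ for $m\ge1$, and $c_0=\lambda_pc_0$ for all $p$.

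If every $\lambda_p$ is zero, then $F=c_1q+c_{-1}q^{-1}$, which is case (a). Suppose that some $\lambda_p$ is non-zero. Then $c_{-1}=0$, since $F$ has only finitely many negative powers. If $c_1=0$ as well, then $F=c_0\ne0$, which is case (b).

It remains to treat $c_1\ne0$. Now $F$ is not a Laurent polynomial, so its set $\Sigma$ of poles in $\mathbb C^\times$ is non-empty. For all large $p$, no ratio of two elements of $\Sigma$ is a primitive $p$-th root of unity. For these $p$, the left-hand side of (4.1) has a pole at each $\gamma\in\Sigma$. Hence $\lambda_p\ne0$ and $\gamma^p\in\Sigma$ for all large $p$. As $\Sigma$ is finite, all its elements are roots of unity.

It follows that there are an integer $N$ and polynomials $W_c$, indexed by $c\bmod N$, such that $\lambda(m)=W_m(m)$ for all large $m$. We have $W_1\ne0$, because $\lambda$ does not vanish at the powers of a large prime, and infinitely many of these are congruent to 1 modulo $N$. For all large $m,m'\equiv1\pmod N$ we have $W_1(mm')=W_1(m)W_1(m')$. This is then an identity of polynomials, and so $W_1(x)=x^j$ for some $j\ge0$.

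Now fix any $m\ge1$. For all large $m'\equiv1\pmod N$,

$$W_m(mm')=\lambda(m)\,m'^{\,j},$$

so that $W_m(x)=\lambda(m)m^{-j}x^j$. Therefore $\chi(m)=\lambda(m)m^{-j}$ depends only on $m\bmod N$.

The function $\chi$ is periodic and completely multiplicative, with $\chi(1)=1$. Let $N_0$ be its least period. If a prime $p\mid N_0$ had $\chi(p)\ne0$, then the identity $\chi(p)\chi(m+N_0/p)=\chi(p)\chi(m)$ would give a smaller period. Hence $\chi$ is a Dirichlet character modulo $N_0$, and

$$F(q)=c_0+c_1\sum_{m\ge1}\chi(m)m^jq^m.$$

Since $F$ is regular at $q=1$, the character $\chi$ is non-principal. In particular $\lambda_p\ne1$ for some $p$, and so $c_0=0$. Finally, the Taylor series at $t=0$ of the continuation of $\sum_{m\ge1}\chi(m)e^{mt}$ is $\sum_nL(-n,\chi)t^n/n!$, by [19], Theorem 4.2. Differentiating it $j$ times gives case (c). ∎

**Remark.** The last part of the proof is a special case of the description, due to Sárközy [16], of multiplicative functions that satisfy a linear recurrence.

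**Corollary 4.2 (Uniqueness of the zeta values).** *Let $n_0\ge1$, and let $z_n$, $n\ge n_0$, be rational numbers such that $z_n-\zeta(-n)\in\mathbb Z$. Suppose that for each prime $p$ the sequence $(1-p^n)(z_n-\zeta(-n))$ satisfies (1.1) for all $n\ge n_0$ and $r\ge0$. If*

$$\limsup_{n\to\infty}\,(|z_n|/n!)^{1/n}<1/\kappa,$$

*then $z_n=\zeta(-n)$ for all $n\ge n_0$.*

*Proof.* We have $\limsup(|\zeta(-n)|/n!)^{1/n}=1/(2\pi)<1/\kappa$. Hence the sequence $a_n=z_{n+n_0}-\zeta(-n-n_0)$ satisfies both assumptions of Theorem 4.1, with $\lambda_p=p^{n_0}$. These Euler factors occur in none of the cases (a)–(c), so all the $a_n$ vanish. ∎

**Remark.** The uncountable families in [11] come from integer sequences $b_k$ for which the numbers $(1-p^{k-1})b_k$ are moments of a $\mathbb Z_p$-valued measure on the units, for every $p$. Taking $z_n=\zeta(-n)+b_{n+1}$ in Corollary 4.2 shows that such a sequence either vanishes for all $k\ge2$ or has $\limsup(|b_k|/k!)^{1/k}\ge1/\kappa$.

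The next result shows that $\kappa$ cannot be replaced by any number smaller than 1.

**Theorem 4.3 (Existence with Euler factors).** *For any integers $\lambda_p$, there is a continuum of integer sequences that satisfy assumption 1 of Theorem 4.1 and have $(|a_n|/n!)^{1/n}\to1$.*

*Proof.* Apply Lemma 2.2 at $p$, with the unit sieve, to the sequence $(1-\lambda_pp^n)a_n$. There is no condition of index $n=0$. For $n\ge1$ the coefficient of $a_n$ in (2.5) is $1-\lambda_pp^n$, which is prime to $p$. So the conditions of index $n$ again place $a_n$ in one residue class modulo $M_n(\Omega^\times)$. We conclude as in the proof of Theorem 3.1. ∎

## 5. Proofs of Theorems 2.3, 2.4, and 2.5

*Proof of Theorem 2.3.* By Legendre's formula and dominated convergence,

$$\frac1n\log\frac{n!}{M_n(\Omega^0)}=\sum_p\sum_{k\ge2}\frac1n\Big\lfloor\frac n{p^k}\Big\rfloor\log p\ \longrightarrow\ \log\kappa .$$

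Put

$$\delta_p=\frac1{\omega_p}-\frac1p\ge0,\qquad d_p(n)=\Big\lfloor\frac n{\omega_p}\Big\rfloor-\Big\lfloor\frac np\Big\rfloor\ge0,\qquad S=\sum_p\delta_p\log p<\infty .$$

By (2.4) it remains to show that $n^{-1}\sum_pd_p(n)\log p\to S$. The lower limit is at least $S$ by Fatou's lemma.

For the upper limit, fix $0<\eta<1/2$ and write $\vartheta(y)=\sum_{p\le y}\log p$. We split the primes into three groups and use the prime number theorem in the form $\vartheta(y)\sim y$.

1. Let $p\le\eta n$. Then $d_p(n)\le n\delta_p+1$. These primes contribute at most $nS+\eta n+o(n)$.

2. Let $p>\eta n$ and $\omega_p\le(1-\eta)p$. Then $\delta_p\ge\eta/\omega_p$, so $d_p(n)\le n\delta_p/\eta$. These primes contribute at most $(n/\eta)\sum_{p>\eta n}\delta_p\log p=o(n)$.

3. Let $p>\eta n$ and $\omega_p>(1-\eta)p$, and put $n'=n/(1-\eta)$. Then $d_p(n)\le\lfloor n'/p\rfloor-\lfloor n/p\rfloor$. This is the number of positive integers $k$ with $n/k<p\le n'/k$, and each such $k$ is less than $2/\eta$. These primes contribute at most
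$$\sum_{k<2/\eta}\big(\vartheta(n'/k)-\vartheta(n/k)\big)\le2\eta\,(1+\log(2/\eta))\,n+o(n).$$

We divide by $n$, let $n\to\infty$, and then let $\eta\to0$. ∎

*Proof of Theorem 2.4.* Let $\Lambda=\varprojlim\mathbb Z[x]/\mathfrak m_p^r$. For $E\in\mathcal K_p$, the form $\langle E,\cdot\rangle$ extends to a continuous additive map $\Lambda\to A$.

The ideals $(p,x-c)$, for $c\bmod p$, are pairwise comaximal. Their product therefore equals their intersection, which is $\mathfrak m_p$. By the Chinese remainder theorem, $\Lambda=\prod_c\Lambda_c$, where $\Lambda_c$ is the completion of $\mathbb Z[x]$ at the maximal ideal $(p,x-c)$. Let $\varepsilon_c\in\Lambda$ be the corresponding idempotents, and define

$$E^{[c]}=\sum_{n\ge0}\langle E,\varepsilon_cx^n\rangle\frac{t^n}{n!},\qquad E_\xi=\sum_{c\bmod p}\xi^cE^{[c]}.$$

These maps are $A$-linear. By orthogonality of characters, this definition of $E^{[c]}$ agrees with the one in the statement. Since $\sum_c\varepsilon_c=1$, we have $E_1=E$.

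The substitution $x\mapsto x+m$ extends to a continuous automorphism of $\Lambda$, which sends $\varepsilon_c$ to $\varepsilon_{c-m}$. The identities (2.1) extend to $\Lambda$ by continuity. They give $(DE)^{[c]}=DE^{[c]}$ and

$$\langle(e^{mt}E)^{[c]},x^n\rangle=\langle E,\varepsilon_{c-m}\,(x+m)^n\rangle=\langle e^{mt}E^{[c-m]},x^n\rangle .$$

This proves the last two identities in (2.6).

Next suppose that $\langle E,\mathfrak n_p^r\rangle\subset p^rA$ for all $r$, and let $c\notin\Omega_p$. Then $\Pi_p$ is a unit in the local ring $\Lambda_c$. For every $r$ we can therefore write $\varepsilon_cx^n=\Pi_p^r\,u$ with $u\in\Lambda$. Approximating $u$ by polynomials shows that $\langle E,\varepsilon_cx^n\rangle\in p^rA$. As $r$ is arbitrary, this number is zero, which proves (2.7).

Finally, the constant series 1 satisfies the hypothesis of (2.7) with $\Omega_p=\{0\}$. Hence $1^{[0]}=1$, its other components vanish, and $1_\xi=1$. ∎

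*Proof of Theorem 2.5.* Write $E(\log(1+y))=\sum_{n\ge0}c_ny^n$. Since $(1+y)^x=\sum_n\binom xny^n$, we have

$$n!\,c_n=\langle E,\ x(x-1)\cdots(x-n+1)\rangle .$$

Each block of $p$ consecutive factors on the right is congruent to $x^p-x$ modulo $p$. The product therefore lies in $\mathfrak m_p^{\lfloor n/p\rfloor}$, and the $p$-adic valuation of $c_n$ satisfies

$$v_p(c_n)\ge\Big\lfloor\frac np\Big\rfloor-v_p(n!)\ge-\frac n{p(p-1)}.$$

Let $H_n=\det(c_{i+j})_{0\le i,j\le n}\in\mathbb Q$. In each term of this determinant the indices add up to $n(n+1)$. Hence $v_p(H_n)\ge-n(n+1)/(p(p-1))$ for every $p$, and

$$H_n=0\quad\text{or}\quad|H_n|\ge\kappa^{-n(n+1)}.\tag{5.1}$$

Choose $R'$ with $\kappa<R'<\min(R,\pi)$. The function $w=1/(e^t-1)=1/t+O(1)$ maps the disc $|t|<R'$ conformally onto the complement, in the Riemann sphere, of a compact set of capacity $1/R'$. On this complement,

$$\sum_{n\ge0}c_nw^{-n-1}=(e^t-1)E(t)$$

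is meromorphic with finitely many poles. Adding these poles to the compact set does not change its capacity and leaves the complement connected. Pólya's inequality gives

$$\limsup_{n\to\infty}|H_n|^{1/n^2}\le1/R'<1/\kappa .$$

By (5.1), $H_n=0$ for all large $n$. By Kronecker's theorem, see [14], Part VII, a power series whose Hankel determinants $H_n$ vanish for all large $n$ is a rational function. Its coefficients here are rational, so $\sum c_ny^n\in\mathbb Q(y)$. Substituting $y=e^t-1$ completes the proof. ∎

## 6. Conclusions

We determined the growth threshold for Kummer's congruences imposed at all primes and all indices. It is $n!$, up to subexponential factors, and the only solutions below it are $\alpha+\beta(-1)^n$. For every sieve that removes classes at infinitely many primes, the corresponding radius is $\prod_pp^{1/(p-1)-1/\omega_p}$. Solutions that are meromorphic beyond this radius are finite power sums over the sifted set. When the radius is positive, there is a continuum of solutions with exactly this radius of convergence, and each of them has a natural boundary. We also showed that the congruences with Euler factors, together with meromorphic continuation beyond the radius $\kappa$, force a sequence to consist of Dirichlet $L$-values, apart from two degenerate cases.

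Two questions are not settled here. If classes are removed at a non-empty finite set of primes, Theorem 3.2 still gives a differential equation beyond the radius $\rho(\Omega)$, but we have not classified the solutions. For non-zero Euler factors, we proved rigidity for radii greater than $\kappa$ and non-uniqueness at radius 1. The range $1<R\le\kappa$ remains open.
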